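\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[font={small,it}]{caption}
\usepackage[colorlinks,linkcolor=red!75!black,citecolor=blue!75!black]{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\Cost}{\mathcal{C}}
\newcommand{\phipl}{\varphi^{\operatorname{pl}}}
\newcommand{\ADD}{\mathsf{ADD}}
\newcommand{\TEST}{\mathsf{TEST}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}

\title{Parametric Shortest Paths in Planar Graphs: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Gajjar \& Radhakrishnan (2019) that, in an $n$-vertex planar graph with edge weights linear in a parameter $\lambda$, the distance between two vertices can have $n^{\Omega(\log n)}$ linear pieces. Our graph is the square grid. The distances from the source along a diagonal form an arithmetic progression, and we use its common difference as a register, on which a two-line recursive program strips off the leading digits of $\lambda$. No planarization is needed, and the shortest paths never have to be identified. The coefficients are integers of $O((\log n)^2)$ bits, which improves on the original $O((\log n)^3)$ and is optimal.
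\end{abstract}

\section{Introduction}

Let $G$ be a directed acyclic graph with a source $s$ and a sink $t$, in which each edge $e$ has a weight $a_e\lambda+c_e$ depending on a real parameter $\lambda$. Write $\Cost(\lambda)$ for the distance from $s$ to $t$. As a minimum of finitely many linear functions, $\Cost$ is concave and piecewise linear; the points where its slope changes are its \emph{breakpoints}. Following~\cite{GR19}, we write $\phipl(n,\beta)$ for the largest number of pieces that $\Cost$ can have when $G$ is planar, has $n$ vertices, and has coefficients of at most $\beta$ bits. Logarithms are to base $2$.

\begin{Theorem}[Main result]\label{thm:main}
\[ \phipl(n,O((\log n)^2))=n^{\Omega(\log n)}. \]
More precisely, for every integer $m\ge2$, the directed square grid on $(4^m+1)^2$ vertices has linear edge weights, with integer coefficients of absolute value at most $2^{7m^2}$, for which $\Cost$ has at least $(2^m-2)^m$ breakpoints in $(0,1)$.
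\end{Theorem}

For general graphs, the $n^{\Omega(\log n)}$ lower bound is due to Carstensen~\cite{Car83}, and Mulmuley \& Shah~\cite{MS01} obtained it with coefficients of polylogarithmic length. Gusfield's upper bound is $n^{\log n+O(1)}$ (see~\cite{Gus80,Car83}). Nikolova~\cite{Nik09} conjectured that planar graphs admit only polynomially many pieces. Gajjar \& Radhakrishnan~\cite{GR19} disproved this by showing that $\phipl(n,O((\log n)^3))=n^{\Omega(\log n)}$. Theorem~\ref{thm:main} contains their result, of which we know no other earlier proof; see~\cite{NRTW25} for a survey of the area. The proof below uses no outside results.

\subsection{Significance of the main result}

The main contribution is the simplicity of the proof, but the statement has two further features.

\paragraph{\textit{Bit length:}} With integer coefficients of $\beta$ bits, the slopes of the pieces of $\Cost$ are distinct integers of absolute value less than $n2^\beta$. So $n^{\Omega(\log n)}$ pieces require $\beta=\Omega((\log n)^2)$, and the bit length in Theorem~\ref{thm:main} is optimal up to a constant factor.

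\paragraph{\textit{Grids and positive weights:}} In~\cite{GR19}, the bound for grids comes from a further embedding step; here it is obtained directly. All $s$-$t$ paths in the grid have equally many edges, so adding a common constant to the weights makes them positive on $[0,1]$ without moving any breakpoint.

\subsection{Overview of the proof}

The proof in~\cite{GR19} follows~\cite{Car83,MS01}. It joins three recursively built graphs, one of them mirrored, and a dense bipartite linking graph. The link is planarized through an arrangement of line segments, and a variance estimate rules out the extra paths that this creates. A six-part induction hypothesis then keeps track of an explicit family of shortest paths, including their uniqueness, their disjointness and their lead over all competitors.

We keep track of one number $p$, the difference between the distances from $s$ to consecutive vertices on a diagonal of the grid. One layer of edges can add a multiple of $\lambda$ to $p$, or subtract a constant from $p$ if $p$ exceeds a threshold. Write $\{x\}=x-\floor{x}$, fix a base $b$, and suppose we know how to add multiples of $\{b^k\lambda\}$ to $p$. We add such a large multiple that it drowns out the old value of $p$, read off the leading digit of $\{b^k\lambda\}$ using $b-1$ thresholds, and then take almost all of the large multiple away again. What remains is the old value plus a multiple of $\{b^{k+1}\lambda\}$. The number of layers has roughly doubled, while the sawtooth function being computed has $b$ times as many teeth.

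Several ingredients come from earlier work. Gaining a factor $b$ in pieces for a constant factor in size is the plan of~\cite{Car83,MS01}. Costs that are linear in the position of a vertex within its layer, with large coefficients that cancel between recursive copies, appear in~\cite{MS01} and in property~(iv) of~\cite[Section 3]{GR19}. Spreading a digit over $b-1$ planar layers appears, without weights, in the alternation-free sequences of~\cite[Section 6]{GR19}. Computing a value, using it and then uncomputing it is familiar from Bennett~\cite{Ben89} and Ben-Or \& Cleve~\cite{BC92}. What is new here is that the induction can be run on the single number $p$, inside the grid itself. This makes the mirrored copy, the planarization and the analysis of individual paths unnecessary.

\section{The planar construction}\label{sec:grid}

Fix an integer $m\ge2$, and let $b=2^m$ and $W=b^2$. Our graph is the grid on $\{0,1,\ldots,W\}^2$, with horizontal edges directed leftwards and vertical edges directed downwards, $s=(W,W)$ and $t=(0,0)$. For $0\le h\le W$, \emph{diagonal $h$} consists of the vertices $(h-y,y)$ with $0\le y\le h$; we call $y$ the \emph{height} of the vertex. If $h<W$, the vertex at height $y$ on diagonal $h$ has two incoming edges, both from diagonal $h+1$: a horizontal one from height $y$, and a vertical one from height $y+1$.

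\begin{Definition}
Fix $\lambda$, and let $d_h(y)$ be the distance from $s$ to $(h-y,y)$. Diagonal $h$ \emph{holds} the real number $p$ if there is a $q$ such that $d_h(y)=q+py$ for $y=0,1,\ldots,h$.
\end{Definition}

A \emph{program} is a sequence of instructions acting on a real register $p$. There are two kinds of instruction, with integer arguments $a$ and $\theta$. To \emph{place} an instruction on diagonal $h$ is to give the two edges entering height $y$ of that diagonal the following weights, for every $y$ (Figure~\ref{fig:grid}).
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{llcc}
\hline
Instruction & Effect & Horizontal edge & Vertical edge\\
\hline
$\ADD(a)$ & $p\leftarrow p+a\lambda$ & $ay\lambda$ & $ay\lambda$\\
$\TEST(\theta,a)$ & if $p>\theta$, then $p\leftarrow p-a$ & $-ay$ & $-\theta$\\
\hline
\end{tabular}
\end{center}
We say that $\TEST(\theta,a)$ is \emph{safe} at $p$ if $|p-\theta|\ge W|a|$, and that $\ADD(a)$ is always safe. A program \emph{runs safely} if each instruction is safe at the value the register has just before it is executed.

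\begin{figure}[t]
\centering
\begin{tikzpicture}[>=stealth,scale=0.85,
  dot/.style={circle,fill=blue,inner sep=0pt,minimum size=4pt}]
\foreach \x in {0,...,4}{
  \foreach \y in {0,...,4}{\node[dot] (v\x\y) at (\x,\y) {};}}
\foreach \i/\j in {0/1,1/2,2/3,3/4}{
  \foreach \k in {0,...,4}{
    \draw[->,gray] (v\j\k)--(v\i\k);
    \draw[->,gray] (v\k\j)--(v\k\i);}}
\foreach \i/\j in {30/20,21/20,21/11,12/11,12/02,03/02}{
  \draw[->,red,very thick] (v\i)--(v\j);}
\node[above right] at (4,4) {$s$};
\node[below left] at (0,0) {$t$};

\node[dot,label=below:{$(h-y,y)$}] (a0) at (7,1.5) {};
\node[dot] (a1) at (9,1.5) {};
\node[dot] (a2) at (7,3.5) {};
\draw[->,red,very thick] (a1)--node[above,black]{$ay\lambda$}(a0);
\draw[->,red,very thick] (a2)--node[left,black]{$ay\lambda$}(a0);
\node at (7.8,0) {$\ADD(a)$};

\node[dot,label=below:{$(h-y,y)$}] (b0) at (12,1.5) {};
\node[dot] (b1) at (14,1.5) {};
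\node[dot] (b2) at (12,3.5) {};
\draw[->,red,very thick] (b1)--node[above,black]{$-ay$}(b0);
\draw[->,red,very thick] (b2)--node[left,black]{$-\theta$}(b0);
\node at (12.8,0) {$\TEST(\theta,a)$};
\end{tikzpicture}
\caption{Left: a small grid, with the edges entering diagonal $2$ highlighted. Right: the weights that the two instructions assign at height $y$.}
\label{fig:grid}
\end{figure}

\begin{Lemma}\label{lm:step}
Let $1\le h<W$. Suppose diagonal $h+1$ holds $p$, and an instruction that is safe at $p$ is placed on diagonal $h$. Then diagonal $h$ holds the result of applying this instruction to $p$.
\end{Lemma}

\begin{proof}
Write $d_{h+1}(y)=q+py$. Taking the better of the two incoming edges gives
\[
d_h(y)=q+py+
\begin{cases}
ay\lambda+\min(0,\,p) & \text{for }\ADD(a),\\
\min(-ay,\ p-\theta) & \text{for }\TEST(\theta,a).
\end{cases}
\]
In the first case the coefficient of $y$ is $p+a\lambda$. In the second case, safety gives $|ay|\le|p-\theta|$ for every height $y$. So the minimum is $-ay$ for every $y$ if $p>\theta$, and is the constant $p-\theta$ otherwise. The coefficient of $y$ is then $p-a$ or $p$, respectively.
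\end{proof}

\section{Proof of the main result}

\subsection{Inductive construction of programs}

For integers $k\ge0$ and $a\ne0$, put $A=2b^3|a|$ and define programs, read from left to right, by
\begin{align*}
\Pi_0(a)&=\ADD(a),\\
\Pi_{k+1}(a)&=\Pi_k(bA);\ \ \TEST(A,a);\ \TEST(2A,a);\ \ldots;\ \TEST((b-1)A,a);\ \ \Pi_k(ba-bA).
\end{align*}
Two facts follow by induction on $k$.
\begin{enumerate}
\item[(i)] The length of $\Pi_k(a)$ is $\ell_k=b2^k-b+1$, because $\ell_0=1$ and $\ell_{k+1}=2\ell_k+b-1$.
\item[(ii)] The instructions of $\Pi_k(a)$ have integer arguments of absolute value at most $b^{5k}|a|$, because each argument displayed in the recursion has absolute value at most $bA+b|a|\le b^5|a|$.
\end{enumerate}
Call $\lambda\in(0,1)$ \emph{good} if $1/b<\{b^k\lambda\}<1-1/b$ for $k=1,\ldots,m$. The good values form an open set.

\begin{Lemma}[Main lemma]\label{lm:main}
Let $\lambda$ be good, let $0\le k\le m$, and let $a$ be a non-zero integer. Started at any value $p$ with $|p|\le2|a|$, the program $\Pi_k(a)$ runs safely and ends at $p+a\{b^k\lambda\}$.
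\end{Lemma}

Let us first see why the theorem follows.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By (i), $\Pi_m(2)$ has length $\ell=b^2-b+1<W$. Place its instructions, in order, on diagonals $\ell,\ell-1,\ldots,1$. Give the edge from $(0,1)$ to $t$ weight $-1$, and all remaining edges weight $0$. By (ii), the coefficients are integers of absolute value at most $2b^{5m}W=2^{5m^2+2m+1}\le2^{7m^2}$.

Diagonal $\ell+1$ holds $0$, since all edges before it have weight $0$. So for good $\lambda$, Lemmas~\ref{lm:step} and~\ref{lm:main} show that diagonal $1$ holds $2\{b^m\lambda\}$. If $u(\lambda)$ denotes the distance from $s$ to $(1,0)$, then the distance to $(0,1)$ is $u(\lambda)+2\{b^m\lambda\}$, and therefore
\begin{equation}\label{eq:cost}
\Cost(\lambda)=u(\lambda)+\min\bigl(0,\ 2\{b^m\lambda\}-1\bigr)\qquad\text{for all good }\lambda.
\end{equation}

Now consider the $(b-2)^m$ distinct points
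\[
\lambda^*=\frac{r_1}{b}+\frac{r_2}{b^2}+\cdots+\frac{r_m}{b^m}+\frac{1}{2b^m},
\qquad r_1,\ldots,r_m\in\{1,\ldots,b-2\}.
\]
Each is good, since $r_{k+1}/b<\{b^k\lambda^*\}<(r_{k+1}+1)/b$ for $k<m$, and $\{b^m\lambda^*\}=1/2$. Thus, in a neighbourhood of $\lambda^*$, equation~\eqref{eq:cost} reads $\Cost(\lambda)=u(\lambda)+\min(0,\,2b^m(\lambda-\lambda^*))$. The slope of the second term drops at $\lambda^*$, and the slope of $u$ cannot rise because $u$ is concave. Hence every $\lambda^*$ is a breakpoint of $\Cost$.

Finally, given a large $n$, take the largest $m$ with $(4^m+1)^2\le n$ and pad the grid with isolated vertices. Then $m=\frac14\log n-O(1)$, the coefficients have $O((\log n)^2)$ bits, and the number of pieces exceeds $(2^m-2)^m\ge2^{m(m-1)}=n^{\Omega(\log n)}$.
\end{proof}

\subsection{Proof of the main lemma}

\begin{proof}[Proof of Lemma~\ref{lm:main}]
The case $k=0$ holds because $\{\lambda\}=\lambda$. Assume the lemma for some $k<m$, and run $\Pi_{k+1}(a)$ from $p$, where $|p|\le2|a|$. Let $z=b\{b^k\lambda\}$, so that $0\le z<b$ and $\{z\}=\{b^{k+1}\lambda\}$. Since $\lambda$ is good, $z$ is at distance more than $1/b$ from every integer.

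\medskip\noindent\textbf{The first call:} Since $|p|\le2|a|\le2bA$, the induction hypothesis shows that $\Pi_k(bA)$ runs safely and ends at $p+Az$.

\medskip\noindent\textbf{The tests:} Just before $\TEST(iA,a)$, the register is $p+Az-ja$ for some $0\le j\le b-2$. Subtracting the threshold $iA$ leaves $A(z-i)+(p-ja)$, where
\[
|A(z-i)|\ge A/b=2W|a|\qquad\text{and}\qquad|p-ja|\le b|a|\le W|a|.
\]
So the test is safe, and it subtracts $a$ exactly when $i<z$. This happens for $\floor{z}$ of the indices $i=1,\ldots,b-1$, and the tests end at $p'=p+Az-a\floor{z}$.

\medskip\noindent\textbf{The second call:} Since $A\ge4|a|$, we have
\[
|p'|\le bA+2b|a|\le 2bA-2b|a|\le2|ba-bA|.
\]
By the induction hypothesis, $\Pi_k(ba-bA)$ runs safely from $p'$ and ends at
\[
p'+(a-A)z=p+a(z-\floor{z})=p+a\{b^{k+1}\lambda\}.\qedhere
\]
\end{proof}

\section{Conclusion}

The construction gives at least $n^{(1/16)\log n-O(1)}$ pieces, against Gusfield's upper bound of $n^{\log n+O(1)}$. The parameters were chosen for ease of checking, and we do not know the right constant in the exponent, or whether planarity affects it. Also, each instruction shortens the diagonal by one vertex, so the grid is as wide as the program is long. The argument therefore does not settle the conjecture in~\cite[Section 7]{GR19} that graphs of treewidth $k$ can have $n^{\Omega(\log k)}$ pieces.

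\end{document}
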